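\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\st}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\fin}{~~$\blacksquare$}

\begin{document}

\begin{center}
\textbf{Finite images and elementary equivalence}

\textbf{of solvable-by-finite groups: the decision problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\st{Abstract.} We prove the analogue for finite images of the theorem of Ershov, Romanovskii and Noskov. For a finitely generated solvable-by-finite group $G$, the following properties are equivalent: 1)~$G$ is nilpotent-by-finite; 2)~the profinite completion of $G$ has a decidable first-order theory; 3)~the class of finite images of $G$ has a decidable first-order theory. When they fail, full second-order arithmetic reduces to the theory of the completion. We also turn the Lasserre--Oger characterization of elementary equivalence for polycyclic-by-finite groups into a finite criterion, and we deduce that elementary equivalence of such groups is decidable.

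\bigskip\bigskip

\textbf{1. The first-order theory of the finite images.}\bigskip

For a group $G$, we denote by $\Gh$ its profinite completion, by $\mathcal F(G)$ the class of its finite images, by $Z(G)$ its center and by $G^n$ the subgroup generated by the $n$-th powers. The \emph{theory} $\Th(\mathcal C)$ of a group, or of a class of groups, $\mathcal C$ is the set of first-order sentences which hold in $\mathcal C$, or in all its members. We write $G\equiv H$ for $\Th(G)=\Th(H)$. Sentences are always in the language of groups, so they do not mention the topology of $\Gh$.

A finitely generated solvable-by-finite group has a decidable theory exactly when it is abelian-by-finite. This is due to Ershov [7] for nilpotent groups, to Romanovskii [20] for polycyclic-by-finite groups and to Noskov [16] in general.

The classification of these groups up to elementary equivalence has been developed by comparing them with their finite images. Elementarily equivalent polycyclic-by-finite groups have the same finite images, and Lasserre and Oger [13] determined what more is needed. Oger [17] proved that a polycyclic-by-finite group satisfies $G\equiv\Gh$ only if it is abelian-by-finite. So, in all other cases, $\Th(\Gh)$ is a different theory, and the results of [7], [20], [16] do not tell whether it is decidable.

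The known results on completions are positive. Myasnikov and Remeslennikov [14] proved that effectively presented finitely generated nilpotent pro-$p$ groups have decidable theories. Nies, Segal and Tent [15] showed that many profinite groups are finitely axiomatizable. Recently, Segal [22] gave an algorithm which decides whether two polycyclic-by-finite groups have the same finite images. He replaces certain exponential equations over $\Zh$ by polynomial ones, and then applies a theorem of Ax. Our main result shows that no such reduction exists for arbitrary sentences, unless the group is nilpotent-by-finite.

\st{Theorem 1.1.} For each finitely generated solvable-by-finite group $G$, the following properties are equivalent:

\noindent 1) $G$ is nilpotent-by-finite;

\noindent 2) $\Th(\Gh)$ is decidable;

\noindent 3) $\Th(\mathcal F(G))$ is decidable.

\noindent If they fail, then the set of true sentences of second-order arithmetic is many-one reducible to $\Th(\Gh)$, and every class of finite groups which contains $\mathcal F(G)$ has an undecidable theory.\bigskip

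Thus completion makes the theory of a nilpotent group decidable, whereas it takes the theory of a polycyclic group of exponential growth beyond first-order arithmetic. We do not assume that $G$ is residually finite or recursively presented. Our method needs infinitely many primes, and it gives no information on pro-$p$ completions.

We begin with the easy direction. It combines the theorems of Ax and Feferman--Vaught, which also underlie the treatment of the rings $\Z/m\Z$ by Derakhshan and Macintyre [6].

\st{Proposition 1.2.} If $G$ is finitely generated and nilpotent-by-finite, then $\Th(\Gh)$ and $\Th(\mathcal F(G))$ are decidable.

\st{Proof.} Expand the ring $\Zh=\prod_p\Z_p$ by the set $O$ of elements which generate an open ideal. These are the elements whose components are all nonzero and almost all invertible. By [8], each sentence about $(\Zh,O)$ is effectively equivalent to a Boolean combination of statements saying that a set $\{p\mid\Z_p\models\theta\}$ is finite, or has at least $k$ elements. By [1], we can decide whether a sentence holds in all the rings $\Z_p$, and whether it holds in almost all of them. As the sentence ``$q$ is not invertible'' singles out the prime $q$, we can also list $\{p\mid\Z_p\models\theta\}$ when it is finite. So $(\Zh,O)$ has a decidable theory.

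Let $N$ be a torsion-free nilpotent normal subgroup of finite index $e$ in $G$. Identify it with $\Z^h$ by means of a Mal'cev basis. The product, the map $(x,z)\mapsto x^z$ and the automorphisms of $N$ are given by integer-valued polynomials [11], and $\widehat N$ is $\Zh^h$ with the same polynomials. Hence $\Gh$, which consists of $e$ cosets of $\widehat N$, is interpretable without parameters in $\Zh$, together with the power map $\widehat N\times\Zh\to\widehat N$.

Each open subgroup of $\Gh$ has the form $\bigcup_{i=1}^e y_ix_1^{\Zh}\cdots x_h^{\Zh}$ with $y_i\in\Gh$ and $x_1,\ldots,x_h\in\widehat N$. Any subgroup of this form is closed. It is open if and only if it contains $\{x^z\mid x\in\widehat N\}$ for some $z\in O$. So we can quantify over the open normal subgroups of $\Gh$ in $(\Zh,O)$, and express that a given sentence holds in all finite images of $G$.\fin\bigskip

For the converse, we interpret graphs. This is the usual way of proving undecidability, and it was applied to profinite groups, in another language, in [5]. Here the vertices come from primes of a global field, and two of them are adjacent if a certain group of units has a common nontrivial quotient modulo both. Compactness then gives access to all sets of vertices.

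For a field $K$, we denote by $\mathrm{Aff}(K)$ the group of maps $x\mapsto\alpha x+\beta$ with $\alpha\neq0$. We call $\alpha$ the \emph{multiplier} of such a map.

\st{Lemma 1.3.} Let $G$ be finitely generated, solvable-by-finite and not nilpotent-by-finite. Then there exist a solvable normal subgroup $G_1$ of finite index, a global field $K$ and a homomorphism $\rho:G_1\to\mathrm{Aff}(K)$ whose image contains a nontrivial translation and has a nontrivial free abelian group of multipliers.

\st{Proof.} We use a theorem of Groves [10] in the form given by Breuillard [4, Th.~1.6, Prop.~4.1 and Section~5]: if a finitely generated solvable group is not nilpotent-by-finite, then some subgroup of finite index has an image in the affine group of a field which is not nilpotent-by-finite. That image has a multiplier $\alpha$ of infinite order and contains a translation by some $\beta\neq0$. Let $R$ be the ring generated by $\beta^{-1}$ and the coefficients of the elements of the image. It is a finitely generated domain.

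There is a homomorphism from $R$ to a global field which keeps $\alpha$ of infinite order. In characteristic $p$, we take a residue field of $R\otimes_{\mathbb F_p[\alpha]}\mathbb F_p(\alpha)$ at a maximal ideal. In characteristic $0$, we do the same with $R\otimes\mathbb Q$. If $\alpha$ is transcendental, we choose the maximal ideal so that $\alpha$ is sent to an integer $\geq2$. This is possible because $\alpha$ takes all but finitely many values on $\mathrm{Spec}(R\otimes\mathbb Q)$.

The new image contains the translations by all the elements $\alpha^i\beta$, so each of its subgroups of finite index contains a nontrivial translation. We pass to a subgroup of finite index which is normal in $G$ and has a torsion-free group of multipliers.\fin\bigskip

From now on, the letter $s$ denotes a \emph{pair}, that is, a subset of $\N$ with two elements.

\st{Lemma 1.4.} Let $K$ be a global field, $S$ a finite set of primes of $K$, $U$ a free abelian group of $S$-units, $\chi:U\to\Z$ an epimorphism, and $e\geq1$ an integer. Then there exist pairwise coprime positive integers $w$, $m_i$ ($i\in\N$) and $c_s$, with each $m_i$ greater than $1$ and prime to $e$, and primes $\lambda_s\notin S$ with residue fields $k_s$, such that, whenever $s=\{i,j\}$:

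\noindent 1) $|k_s^\times|=w\,m_im_jc_s$;

\noindent 2) an element $u\in U$ is an $m_i$-th power in $k_s$ if and only if $m_i$ divides $\chi(u)$.

\st{Proof.} The group $E$ of $S$-units is finitely generated. Let $W$ be a common multiple of $2e$ and of the order of the torsion subgroup of $E/U$. The number of roots of unity in $K$ divides $W$.

Consider an integer $m$ prime to $W$ and not divisible by the characteristic, and a finite abelian extension $L$ of $K$ which contains a primitive $m$-th root of unity $\zeta$. We claim that $U\cap L^{\times m}=U^m$. Otherwise, there exist a prime $q\mid m$ and $v\in U\setminus U^q$ with $v^{m/q}\in L^{\times m}$. As $\zeta\in L$, we get $v\in L^{\times q}$. We have $v\notin K^{\times q}$ because $q\nmid W$. So $X^q-v$ is irreducible over $K$, and one of its roots generates a Galois extension of degree $q$. This forces $K$ to contain the $q$-th roots of unity, which contradicts $q\nmid W$.

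By Kummer theory, the Galois group of $L'=L(U^{1/m})$ over $L$ is therefore $\mathrm{Hom}(U,\langle\zeta\rangle)$. Consequently, each $\sigma\in\mathrm{Gal}(L/K)$ which fixes $\zeta$ extends to some $\sigma'\in\mathrm{Gal}(L'/K)$ with
\[
\sigma'(u^{1/m})=\zeta^{\chi(u)}u^{1/m}\qquad(u\in U).
\]
Suppose that $\sigma'$ is a Frobenius element at a prime $\lambda\notin S$ which is unramified in $L'$ and does not divide $m$. Then, for $m'\mid m$, an element $u\in U$ is an $m'$-th power modulo $\lambda$ if and only if $\sigma'$ fixes $u^{1/m'}$, that is, if and only if $m'\mid\chi(u)$. So 2) holds for such primes when $m=m_im_j$. It remains to obtain 1).

Suppose that $K$ is a number field. The cyclotomic character of $K$ has open image in $\Zh^\times$. After replacing $W$ by a multiple, we can assume that this image contains all units congruent to $1$ modulo $W$. We put $w=W$. At step $j$, we take for $m_j$ a prime which divides none of the integers already chosen. Then we treat the pairs $s=\{i,j\}$ with $i<j$ one after the other.

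Write $m=m_im_j$. Let $c$ be the product of the other $m_k$ and of the $c_{s'}$ already chosen. It is odd and prime to $wm$. We adjoin to $K$ the roots of unity of order $w^2m^2c$ in order to get $L$. Some $\sigma\in\mathrm{Gal}(L/K)$ raises them to a power $\kappa$ with
\[
\kappa\equiv1+w\pmod{w^2},\qquad\kappa\equiv1+m\pmod{m^2},\qquad\kappa\equiv-1\pmod c.
\]
Chebotarev's theorem gives a prime $\lambda_s\nmid wmc$ as above. We have $|k_s|\equiv\kappa$ modulo $w^2m^2c$, whence $|k_s^\times|=wmc_s$ with $c_s$ prime to $wmc$.

Now suppose that $K$ is a function field with constant field $\mathbb F_Q$. We choose prime numbers $r_i$ and $r_s$ one after the other, with $r_{\{i,j\}}$ after $r_i$ and $r_j$. Each of them is taken greater than $W$ and greater than $Q^f$, where $f$ is the product of the preceding ones.

Let $d$ range over the products of distinct chosen primes. No chosen prime $r$ divides $Q^d-1$, since otherwise the order of $Q$ modulo $r$ would be a product of preceding primes. Hence the values $\Phi_d(Q)$ of the cyclotomic polynomials are pairwise coprime. It follows that the integers
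\[
w=Q-1,\qquad m_i=\Phi_{r_i}(Q),\qquad c_s=\frac{Q^{r_ir_jr_s}-1}{w\,m_im_j}\quad(s=\{i,j\})
\]
are pairwise coprime. The prime factors of $m_i$ exceed $r_i$, so $m_i$ is prime to $W$.

For $s=\{i,j\}$, we take $m=m_im_j$, $L=K\mathbb F_{Q^{r_ir_j}}$ and $\sigma=1$. The fields $L'$ and $L$ have the same constants, since the claim above holds for every constant field extension of $L$. By Chebotarev's theorem for function fields [9, Prop.~6.4.8], each large enough multiple of $r_ir_j$ is then the degree of a prime at which $\sigma'$ is a Frobenius element. So, if $r_s$ is chosen large enough, we can take $\lambda_s$ of degree $r_ir_jr_s$.\fin\bigskip

The kernel of $\rho$ need not give a definable subgroup of $\Gh$. For that reason, we work with a definable series, and we only use $\rho$ to choose parameters.

\st{Definitions.} Fix integers $e,w,\ell\geq1$. In a group $P$, let $D_0$ be the set of $e$-th powers, and let $D_{k+1}=\{[x,y]\mid x,y\in D_k\}$. We say that $P$ is \emph{admissible} if it is profinite (possibly finite) and $D_\ell=\{1\}$.

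For $P$ admissible, put $N_0=\{1\}$. For $1\leq j\leq\ell$, let $A_j=N_j/N_{j-1}$ be the centralizer of the centralizer of the image of $D_{\ell-j}$ in $P/N_{j-1}$. By induction, that image is a conjugation-invariant set of commuting elements. So $N_j$ is a closed normal subgroup which contains $D_{\ell-j}$, it is defined by a formula which does not depend on $P$, and $A_j$ is abelian. We write $A_j$ additively, with $P$ acting by conjugation.

Consider a triple $(j,t,b)$ with $1\leq j\leq\ell$, $t\in P$ and $b\in A=A_j$. We write
\[
C=\{x^{ew}\mid x\in Z(C_P(t))\},\qquad T(a)=\{g\in C\mid a\notin(g-1)A\}\quad(a\in A).
\]
Then $C$ is a closed abelian subgroup of $P$. Each $T(a)$ is open in $C$ because $A$ is compact.

The \emph{graph} of the triple is defined as follows. Among the sets $T(a)$ which are subgroups of $C$ and are contained in $T(b)$, the maximal ones are the \emph{vertices}. Two distinct vertices $V,V'$ are \emph{adjacent} if $VV'\neq C$.

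For $a\in A$, let $[a]$ be the set of vertices contained in $T(a)$. We call $a$ a \emph{code} if $[b-a]$ is the complement of $[a]$. We say that the triple is \emph{good} if:

\noindent (i) for each $a\in A$, every vertex belongs to $[a]\cup[b-a]$;

\noindent (ii) for each code $a$ and each vertex $V$, there is a code $a'$ with $[a']=[a]\cup\{V\}$.\bigskip

Conditions (i) and (ii) are first-order, but they have a second-order consequence.

\st{Lemma 1.5.} For a good triple, every set of vertices is of the form $[a]$.

\st{Proof.} The element $0$ is a code with $[0]=\emptyset$. So, by (ii), every finite set of vertices has a code. Each vertex $V$ is an open, hence closed, subgroup of $C$. Therefore
\[
Y_V=\{a\mid V\notin[a]\}=\{(g-1)x\mid g\in V,\ x\in A\}
\]
is closed in $A$.

Let $\mathcal X$ be any set of vertices. Consider the closed sets $b-Y_V$ for $V\in\mathcal X$ and $Y_V$ for $V\notin\mathcal X$. Any finite number of them have a common element, namely a code for a finite subset of $\mathcal X$. By compactness, some $a$ belongs to all of them. Then $[a]\subset\mathcal X$ and $[b-a]\cap\mathcal X=\emptyset$. By (i), we have $[a]=\mathcal X$.\fin\bigskip

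For $I\subset\N$, let $\Lambda(I)$ be the graph whose vertices are the pairs contained in $I$, where two distinct pairs are adjacent if they meet.

\st{Lemma 1.6.} Let $G$ be finitely generated, solvable-by-finite and not nilpotent-by-finite. Then there exist $e,w,\ell$ such that $\Gh$ and all finite images of $G$ are admissible, and such that:

\noindent 1) $\Gh$ has a good triple whose graph is isomorphic to $\Lambda(\N)$;

\noindent 2) for each $n\geq1$, some finite image of $G$ has a good triple whose graph is isomorphic to $\Lambda(\{0,\ldots,n\})$.

\st{Proof.} Take $G_1,K,\rho$ as in Lemma 1.3. Put $e=|G:G_1|$, and let $\ell$ be the derived length of $G_1$. Admissibility follows, since $e$-th powers belong to the closure of the image of $G_1$.

Let $\mu(g)$ be the multiplier of $\rho(g)$, and put $U=\mu(G_1)$. Choose an epimorphism $\chi:U\to\Z$ and $t\in G_1$ with $\chi(\mu(t))=1$. Choose a finite set $S$ of primes such that, modulo any prime outside $S$, the map $\rho$ can be reduced and its image still contains a nontrivial translation. Lemma 1.4 gives $w$, $m_i$, $c_s$ and reductions $\rho_s:G_1\to\mathrm{Aff}(k_s)$, with multipliers $\mu_s$.

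For 1), we take $I=\N$ and $P=\Gh$. For 2), we take a large finite set $I$, and a finite image $P$ of $G$ whose kernel lies in $\ker\rho_s$ for all $s\subset I$. In both cases, we only consider pairs $s\subset I$. The maps $\rho_s$ and $\mu_s$ induce continuous homomorphisms on the closure $P_1$ of the image of $G_1$. The group $C$ associated with the image of $t$ lies in $P_1$ and contains $t_0=t^{ew}$. We write $V_s=C\cap\ker\mu_s$.

First we describe the subgroups $V_s$. For $s=\{i,j\}$, the group $k_s^\times$ is the product of cyclic groups of coprime orders $w,m_i,m_j,c_s$. The $w$-component of $\mu_s$ is trivial on $C$. The kernel of its $m_i$-component on $G_1$ consists of the $g$ such that $m_i$ divides $\chi(\mu(g))$. By density, its kernel on $P_1$ does not depend on $j$. Moreover, this component sends $t_0$ to an element of order $m_i$.

It follows that $\overline C=C/\bigcap_sV_s$ embeds in $\prod_i\Z/m_i\Z\times\prod_s\Z/c_s\Z$, so that $\overline C$ is procyclic. Also, $|C:V_s|$ is a multiple of $m_im_j$ and a divisor of $m_im_jc_s$. We obtain:

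\noindent (a) no $V_s$ is contained in another one;

\noindent (b) $V_sV_{s'}\neq C$ if and only if $s\cap s'\neq\emptyset$;

\noindent (c) if a closed subgroup of $C$ is contained in a union of subgroups $V_s$, then it is contained in one of them.

\noindent For (c), it suffices to consider an element of the subgroup which generates its image in $\overline C$ topologically.

Next we show that, for each $s$, there exist $j(s)$ and a nonzero continuous additive map $\pi_s:A_{j(s)}\to k_s$ such that
\[
\pi_s(ga)=\mu_s(g)\pi_s(a)\qquad(g\in C,\ a\in A_{j(s)}).
\]
Let $j=j(s)$ be minimal with $B=\rho_s(N_j\cap P_1)\neq\{1\}$. It exists because $t_0\in N_\ell$. The restriction of $\rho_s$ to $N_j\cap P_1$ factors through the image $A'$ of that group in $A_j$. So $B$ is an abelian normal subgroup of $\rho_s(P_1)$.

Suppose that some $x\in B$ has a multiplier different from $1$. Its commutator with a nontrivial translation of $\rho_s(P_1)$ is a nontrivial translation in $B$, which does not commute with $x$. This is impossible, so $B$ consists of translations. We thus have a nonzero continuous additive map $\rho':A'\to k_s$ with $\rho'(ga)=\mu_s(g)\rho'(a)$ for $g\in C$. As $P_1$ is normal in $P$, we have $(t_0-1)A_j\subset A'$. We put $\pi_s(a)=\rho'((t_0-1)a)$. This map is nonzero, since it is $(\mu_s(t_0)-1)\rho'$ on $A'$.

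By Ramsey's theorem, we can replace $I$ by a subset on whose pairs $j(s)$ takes a constant value $j$. We take that subset infinite in case 1), and of size $n+1$ in case 2). Properties (a), (b), (c) are preserved. Put $A=A_j$.

Now we choose $b$. The commutative profinite ring $R=\Zh[[C]]$ is a direct product of local rings, one for each open maximal ideal, and the profinite $R$-module $A$ is the product of the corresponding components. Each $\mu_s$ extends to a continuous ring homomorphism $R\to k_s$, with $\pi_s(ra)=\mu_s(r)\pi_s(a)$. Its kernel $\mathfrak m_s$ is an open maximal ideal. These ideals are distinct by (a).

The map $\pi_s$ only depends on the $\mathfrak m_s$-component. So there exists $b\in A$ with $\pi_s(b)\neq0$ for every $s$, and whose components at all other maximal ideals are zero. For a set $\mathcal X$ of pairs, let $b_{\mathcal X}$ be obtained from $b$ by keeping the $\mathfrak m_s$-components for $s\in\mathcal X$ and replacing the others by $0$. We have
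\[
T(b_{\mathcal X})=\bigcup_{s\in\mathcal X}V_s.
\]
Indeed, if $g\in V_s$ with $s\in\mathcal X$, then $\pi_s$ vanishes on $(g-1)A$ but not on $b_{\mathcal X}$. If $g$ belongs to no such $V_s$, then $g-1$ is invertible in the product of the local factors indexed by $\mathcal X$, whence $b_{\mathcal X}\in(g-1)A$.

In particular, $T(b_{\{s\}})=V_s$ and $T(b)=\bigcup_sV_s$. By (a) and (c), the vertices of $(j,t,b)$ are exactly the $V_s$. By (b), the graph is isomorphic to $\Lambda(I)$. Also by (a) and (c), $b_{\mathcal X}$ is a code for $\{V_s\mid s\in\mathcal X\}$, which gives (ii). Finally, $V_s\notin[a]$ implies $\pi_s(a)=0$. As $\pi_s(b)\neq0$, this gives (i).\fin

\st{Proof of Theorem 1.1.} By Proposition 1.2, it suffices to prove the last two assertions for $G$ not nilpotent-by-finite. Take $e,w,\ell$ as in Lemma 1.6.

Let $\sigma$ be a sentence about graphs, with quantifiers over vertices and over sets of vertices. We can compute a first-order sentence $\sigma^*$ about groups which says that $D_\ell=\{1\}$ and that the graph of some good triple satisfies $\sigma$. In $\sigma^*$, we represent a vertex $T(a)$ by a lift of $a$, and a set of vertices $[a']$ by a lift of $a'$. Membership is expressed by $T(a)\subset T(a')$. By Lemma 1.5, the set quantifiers have their full meaning in every profinite group.

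Let $X,Y$ be sets of vertices of a graph. We say that a vertex $z$ \emph{links} $(x,y)\in X\times Y$ if $x$ is its only neighbour in $X$ and $y$ is its only neighbour in $Y$. A \emph{frame} consists of three nonempty sets of vertices $X,Y,B$ such that each element of $X\times Y$ is linked by some vertex, and such that the elements linked by vertices of $B$ form a bijection $\beta:X\to Y$.

Given a frame, each set $E$ of vertices defines the binary relation on $X$ which consists of the $(x,x')$ such that some $z\in E$ links $(x,\beta(x'))$. Every binary relation on $X$ is obtained in this way, because a vertex links at most one element of $X\times Y$. So, for each sentence $\theta$ in the language of equality with quantifiers over elements, sets and binary relations, we can compute a sentence $\sigma_\theta$ about graphs which says that there exists a frame with $X\models\theta$.

For $I=\N$ and for $I=\{0,\ldots,2n+1\}$, the graph $\Lambda(I)$ has the frame
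\[
X=\{\{0,2i\}\}_i,\qquad Y=\{\{1,2i+1\}\}_i,\qquad B=\{\{2i,2i+1\}\}_i,
\]
where $i\geq1$ and $2i\in I$. Indeed, $\{2i,2k+1\}$ links $(\{0,2i\},\{1,2k+1\})$. The set $X$ is countably infinite in the first case, and has $n$ elements in the second case.

Let $\psi$ be a sentence of second-order arithmetic. Let $\theta$ say that some binary relation is a successor relation which satisfies Dedekind's axioms and $\psi$, with addition and multiplication defined by recursion. If $\psi$ is true, then $\Lambda(\N)\models\sigma_\theta$, and $\Gh\models\sigma_\theta^*$ by Lemma 1.6. Conversely, if $\Gh\models\sigma_\theta^*$, then some set satisfies $\theta$, and $\psi$ is true because Dedekind's axioms are categorical. This is the required reduction.

Now let $\psi$ be a first-order sentence about one binary relation, and let $\theta$ say that some binary relation satisfies $\psi$. If $\psi$ has a finite model, then some finite image of $G$ satisfies $\sigma_\theta^*$, by Lemma 1.6. If any finite group satisfies $\sigma_\theta^*$, then $\psi$ has a finite model. So, for each class $\mathcal C\supset\mathcal F(G)$ of finite groups, $\neg\sigma_\theta^*$ belongs to $\Th(\mathcal C)$ if and only if $\psi$ has no finite model. This property is undecidable by Trakhtenbrot's theorem [24].\fin

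\st{Corollary 1.7.} Let $G$ be finitely generated, recursively presented, solvable-by-finite and not nilpotent-by-finite. Then $\Th(\Gh)$ and true second-order arithmetic are many-one equivalent.

\st{Proof.} The homomorphisms from $G$ onto finite groups form an arithmetical set. An element of $\Gh$ is a coherent choice of one element in the target of each of them. So $\Gh$ is interpretable in second-order arithmetic. The other reduction is given by Theorem 1.1.\fin

\st{Corollary 1.8.} The theory of finite metacyclic groups is undecidable. So is $\Th(\mathcal F(H))$ for each finitely generated group $H$ which has a subgroup of finite index with a nonabelian free quotient.

\st{Proof.} The finite images of $\langle a,t\mid tat^{-1}=a^2\rangle$ are metacyclic. For the second assertion, we can suppose that the subgroup $H_1$ of finite index is normal. Then Theorem 1.1 applies to $H/H_1''$, which is not nilpotent-by-finite.\fin

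\bigskip\bigskip

\textbf{2. Deciding elementary equivalence.}\bigskip

Although $\Th(\Gh)$ is usually undecidable, Segal's algorithm [22] compares the completions of two polycyclic-by-finite groups. We now show that the theories of the groups themselves can also be compared. We use the following result of Lasserre and Oger.

\st{Theorem} [13, Th.~1.1]\textbf{.} For $G,H$ polycyclic-by-finite, $G\equiv H$ holds exactly when some $n\geq1$ has the following two properties: $|G/G^n|=|H/H^n|$; for every $k\geq1$, there is an embedding $f:G\to H$ with $H=f(G)Z(H^n)$ whose image has finite index prime to $k$.\bigskip

This condition involves an unspecified $n$ and infinitely many embeddings. For finitely generated finite-by-nilpotent groups, Oger [18] had obtained the finite criterion $\Z\times G\cong\Z\times H$, which is not valid for polycyclic groups (see [13]). The next theorem replaces $\Z$ by projective modules over an explicit finite quotient. It is modelled on the description of the genus of a lattice by stable isomorphism, due to Roiter and Jacobinski (see [12]).

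\st{Theorem 2.1.} Let $G,H$ be polycyclic-by-finite, and let $h\geq1$ be at least the Hirsch length of $H$. Put $n=|\mathrm{GL}_h(\Z/3\Z)|$ and $F=\Z[G/G^n]^h$. Then $G\equiv H$ if and only if there exist a finitely generated projective $\Z[H/H^n]$-module $M$ with the same $\Z$-rank as $F$, and an isomorphism
\[
\varphi:F\rtimes G\to M\rtimes H\qquad\mbox{with}\qquad\varphi(F\times G^n)=M\times H^n.
\]

\st{Proof.} First suppose $G\equiv H$, and let $n_0$ be an integer given by the theorem of [13]. Let $m$ be a multiple of $n$ which kills the torsion of $Z=Z(H^{n_0})$. Then $L=Z^m$ is a free abelian normal subgroup of $H$, of rank at most $h$, which is contained in $H^n$. The group $H$ acts on $L$ through a finite group. That group embeds in $\mathrm{GL}_h(\Z/3\Z)$ by Minkowski's lemma, so $H^n$ centralizes $L$.

Let $\tau$ be the order of the torsion subgroup of $H^n/(H^n)'$. We can identify $G$ with a subgroup of $H$ such that $H=ZG$ and $|H:G|$ is prime to $m\tau$. As $|Z:Z\cap G|$ is prime to $m$, we have $H=LG$. The map $G/G^n\to H/H^n$ is therefore surjective. It is bijective because $G$ and $H$ have the same finite images. We denote both quotients by $Q$.

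The $\Z[Q]$-module $T=L/(L\cap G)$ has order $|H:G|$, which is prime to $|Q|$ and to $\tau$. The map $\delta:H\to T$ which sends $lg$ to the class of $l$, for $l\in L$ and $g\in G$, is a crossed homomorphism with $\delta^{-1}(0)=G$. Choose a module epimorphism $p:F\to L$ and put $M=\ker(\delta p)$. Multiplication by $|T|$ on $M$ factors through $F$, and multiplication by $|Q|$ factors through the free module $\Z[Q]\otimes_\Z M$. So the identity factors through a free module, and $M$ is projective.

Consider the subgroup
\[
E=\{(v,x)\in F\rtimes H\mid\delta(p(v))=\delta(x)\}.
\]
The map $(v,g)\mapsto(v,p(v)g)$ is an isomorphism from $F\rtimes G$ to $E$. On the other hand, $E$ is an extension of $M$ with quotient $H$. Its class in $H^2(H,M)$ is killed by $|T|$, since it splits over $F$ and $|T|F\subset M$.

By Shapiro's lemma, we have $H^2(H,\Z[Q])\cong H^2(H^n,\Z)$, and the torsion subgroup of this group has order $\tau$. As $M$ is a direct summand of a free module, the class vanishes. So $E$ is isomorphic to $M\rtimes H$, compatibly with the projections on $H$. We obtain the required $\varphi$, since $p(v)g\in H^n$ is equivalent to $g\in G^n$.

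Conversely, suppose that $\varphi$ exists. It identifies $G/G^n$ and $H/H^n$, which we denote by $Q$. The $M$-coordinate of $\varphi(v,g)$ has the form $a'(v)+c(g)$, where $a':F\to M$ is $Q$-linear and $c:G\to M$ is a crossed homomorphism. For $x\in M$, write $\varphi^{-1}(x,1)=(a(x),b(x))\in F\times G^n$. Then $a:M\to F$ is $Q$-linear and $a'a+cb=\mathrm{id}_M$. In particular, $cb$ is $Q$-linear.

Fix $k\geq2$. By Swan's theorem [23], $M$ is locally free, so that $M/kM\cong F/kF$. In a finite ring, $a'a+y=1$ implies that $a+zy$ is invertible for some $z$ (see [2]). As $M$ is projective, there is therefore a $Q$-linear map $z:M\to F$ such that $u=a+zcb$ is bijective modulo $k$. It follows that $u(M)$ has finite index prime to $k$ in $F$, and that $u$ is injective.

The map $D(v,g)=v+z(c(g))$ is a crossed homomorphism from $F\rtimes G$ to $F$. So $G_0=D^{-1}(0)$ is a complement of $F$, isomorphic to $G$. We have $D(\varphi^{-1}(x,1))=u(x)$ for $x\in M$. Hence
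\[
\varphi^{-1}(M)\cap G_0=\{1\}\qquad\mbox{and}\qquad\varphi^{-1}(M)G_0=D^{-1}(u(M)).
\]
The last subgroup has index $|F:u(M)|$ in $F\rtimes G$. So the composite $f$ of $\varphi$ and the projection on $H$ is injective on $G_0$, and $f(G_0)$ has index prime to $k$. As $F$ is central in $F\times G^n$, we have $f(F)\subset Z(H^n)$, whence $H=f(G_0)Z(H^n)$. The theorem of [13] gives $G\equiv H$.\fin

\st{Corollary 2.2.} There is an algorithm which, given finite presentations of two polycyclic-by-finite groups, decides whether they are elementarily equivalent.

\st{Proof.} By [3], we can compute $h$, generators of $G^n$ and $H^n$, and the two finite quotients. Put $Q=H/H^n$, and let $r$ be the $\Z$-rank of $F$. The group $\mathrm{GL}_r(\Z)$ has finitely many conjugacy classes of finite subgroups, and the reduction theory of quadratic forms allows us to compute representatives (see [19]). So we can write a finite list which contains every $\Z[Q]$-lattice $M$ of rank $r$ up to isomorphism. Such a lattice is projective if and only if $\Z[Q]\otimes_\Z M\to M$ splits, and this amounts to solving linear equations over $\Z$.

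By [21, Th.~A], one can decide whether some automorphism of a given polycyclic-by-finite group sends one given finite sequence of subgroups to another. For each projective $M$ in the list, we apply this to the group $(F\rtimes G)\times(M\rtimes H)$ and to the sequences $(F\rtimes G,\,F\times G^n)$ and $(M\rtimes H,\,M\times H^n)$. Such an automorphism restricts to an isomorphism $\varphi$ as in Theorem 2.1. Conversely, any such $\varphi$ gives one by exchanging the two factors.\fin

\bigskip

\begin{center}
\textbf{References}
\end{center}

{\parindent=0pt

[1] J. Ax, The elementary theory of finite fields, Ann. of Math. 88 (1968), 239--271.

[2] H. Bass, $K$-theory and stable algebra, Publ. Math. IHES 22 (1964), 5--60.

[3] G. Baumslag, F.B. Cannonito, D.J.S. Robinson and D. Segal, The algorithmic theory of polycyclic-by-finite groups, J. Algebra 142 (1991), 118--149.

[4] E. Breuillard, On uniform exponential growth for solvable groups, Pure Appl. Math. Q. 3 (2007), 949--967; numbering as in arXiv:math/0602076.

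[5] G. Cherlin, L. van den Dries and A. Macintyre, Decidability and undecidability theorems for PAC-fields, Bull. Amer. Math. Soc. 4 (1981), 101--104.

[6] J. Derakhshan and A. Macintyre, Decidability of the class of all the rings $\Z/m\Z$: a problem of Ax, Forum Math. Sigma 11 (2023).

[7] Yu.L. Ershov, Elementary group theories, Soviet Math. Dokl. 13 (1972), 528--532.

[8] S. Feferman and R.L. Vaught, The first order properties of products of algebraic systems, Fund. Math. 47 (1959), 57--103.

[9] M.D. Fried and M. Jarden, Field Arithmetic, Third Edition, Springer, 2008.

[10] J.R.J. Groves, Soluble groups with every proper quotient polycyclic, Illinois J. Math. 22 (1978), 90--95.

[11] P. Hall, The Edmonton Notes on Nilpotent Groups, Queen Mary College Mathematics Notes, 1969.

[12] H. Jacobinski, Genera and decompositions of lattices over orders, Acta Math. 121 (1968), 1--29.

[13] C. Lasserre and F. Oger, Direct products and elementary equivalence of polycyclic-by-finite groups, J. Algebra 418 (2014), 213--226.

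[14] A.G. Myasnikov and V.N. Remeslennikov, Recursive $p$-adic numbers and elementary theories of finitely generated pro-$p$-groups, Math. USSR-Izv. 30 (1988), 577--597.

[15] A. Nies, D. Segal and K. Tent, Finite axiomatizability for profinite groups, Proc. London Math. Soc. 123 (2021), 597--635.

[16] G.A. Noskov, On the elementary theory of a finitely generated almost solvable group, Math. USSR-Izv. 22 (1984), 465--482.

[17] F. Oger, Elementary equivalence of a polycyclic-by-finite group and its profinite completion, Arch. Math. 52 (1989), 521--525.

[18] F. Oger, Cancellation and elementary equivalence of finitely generated finite-by-nilpotent groups, J. London Math. Soc. (2) 44 (1991), 173--183.

[19] J. Opgenorth, W. Plesken and T. Schulz, Crystallographic algorithms and tables, Acta Cryst. A54 (1998), 517--531.

[20] N.S. Romanovskii, On the elementary theory of an almost polycyclic group, Math. USSR-Sb. 39 (1981), 125--132.

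[21] D. Segal, Decidable properties of polycyclic groups, Proc. London Math. Soc. (3) 61 (1990), 497--528.

[22] D. Segal, Polycyclic groups and profinite isomorphism, arXiv:2605.28310 (2026).

[23] R.G. Swan, Induced representations and projective modules, Ann. of Math. 71 (1960), 552--578.

[24] B.A. Trakhtenbrot, The impossibility of an algorithm for the decision problem on finite classes, Dokl. Akad. Nauk SSSR 70 (1950), 569--572 (Russian).

}

\end{document}
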